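\documentclass[10pt]{article}
\usepackage[a4paper, top=1.25in, bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\Mc}{\check{\mathcal M}}
\newcommand{\ball}[2]{\overline{\mathcal B}(#1,#2)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\dH}{\mathrm d_{\mathrm H}}
\newcommand{\tmax}{t_\gamma^{\max}}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\fn}[1]{\left\|#1\right\|_{\mathrm F}}
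\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{An elementary proof of the consistency\\ of persistent Stiefel-Whitney classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.}
Tinarrage proved that the persistent Stiefel-Whitney classes of a \v{C}ech bundle filtration are stable, and that they recover the classes of a sampled vector bundle. The known arguments for the second statement rest on the critical point theory of distance functions, or on Federer's theory of sets of positive reach. We give a short proof that needs neither. It consists in maximizing a distance over a small ball, and evaluating a concave function at three aligned points. We obtain the theorem in every dimension, on a larger interval than the original one. For line bundles, we also show that the first class is determined exactly by a signed graph.

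\tableofcontents

\section{Introduction}

A vector bundle over a compact space $\MM_0$ can be described by a map $p$ from $\MM_0$ to a Grassmannian. If $\MM_0$ is also mapped to $\R^n$, and if subspaces are written as projection matrices, the two maps together define a subset $\Mc$ of a Euclidean space. \citet{T} endows the thickenings $X^t$ of a sample $X$ of $\Mc$ with vector bundles, and calls their Stiefel-Whitney classes \emph{persistent}.

His main result is that these classes are stable and consistent. Consistency reads as follows \citep[Theorem 3.6 and Corollary 3.7]{T}. Let $\tau$ be the reach of $\Mc$, and suppose that the Hausdorff distance $\epsilon=\dH(X,\Mc)$ is at most $\tau/17$. Then, for $t\in[4\epsilon,\tau-3\epsilon)$, the map $\MM_0\to X^t$ induces an isomorphism in cohomology, under which the persistent classes become those of $(\MM_0,p)$. The difficulty lies in the isomorphism. This note proves it directly from the definition of the reach.

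\paragraph{Previous work.}
The original proof imports the isomorphism from the sampling theory of \citet{CCL}, which is built on critical points of distance functions. A shorter route is to retract $X^t$ along the segments that join points to their projections on $\Mc$. This idea is due to \citet[Proposition 7.1]{NSW}, for smooth submanifolds. \citet[Theorem 2.8]{BCL} give a concise version for sets of positive reach, valid for $3\epsilon<t<\tau/2$, hence on only part of the interval above. \citet[Theorem 3 and Proposition 5]{A} obtain tight sampling conditions, and cover the whole interval. Combining their theorem with the naturality of characteristic classes is the simplest earlier proof that we know of.

The last two arguments both invoke the fact that a normal segment can be prolonged, without changing its projection, up to the reach. They take it from \citet[Theorem 4.8, items (6) and (12)]{F}. There, it is obtained by showing that the distance function is continuously differentiable and integrating its gradient with Peano's theorem. The version used by Attali et al.\ also involves normal cones. One must then locate the balls of $X^t$ along the segment, through a configuration of seven points in the first paper, and a study of the first point of re-entry into $X^t$ in the second.

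A different framework for estimating bundles from samples is developed by \citet{SP}.

\paragraph{Our contributions.}
We keep the retraction along segments, and replace both steps of its justification.
\begin{itemize}
\item When $t\geq4\epsilon$, a normal segment only has to be prolonged by less than its own length. For so short a prolongation, the new endpoint is just the point of a ball that is farthest from $\Mc$ (Lemma \ref{lem:far}). This replaces Federer's theorem.
\item No ball of $X^t$ has to be located. A single concavity inequality shows that the segment stays in $X^t$ (Proposition \ref{prop:retract}).
\end{itemize}
These two proofs take a paragraph each, and quote no result of geometric inference. They give a homotopy equivalence for all $t\in[4\epsilon,\tau-2\epsilon)$, without the hypothesis $\epsilon\leq\tau/17$. The statements about classes then follow because all the bundles involved are restrictions of a single one.

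The novelty is in the proof only: our interval is contained in that of \citet{A}, and the conclusion of Lemma \ref{lem:far} is a special case of Federer's. Extremal arguments of this type are classical in the study of Chebyshev sets \citep{Mo,V}, and the limit taken in that lemma is the usual way of differentiating a minimum \citep{D}. The concavity we use is a standard property of squared distances, emphasized by \citet{CCM}.

\paragraph{Outline.}
Sect.~\ref{sec:background} collects definitions and one elementary lemma. Stability and consistency are proved in Sect.~\ref{sec:classes}, whose core is Subsect.~\ref{subsec:consistency}. Sect.~\ref{sec:computation}, which the main theorem does not depend on, deals with the computation of the first class of a line bundle.

\section{Background}
\label{sec:background}

\subsection{Stiefel-Whitney classes}
Cohomology is singular, with coefficients in $\mathbb Z_2$. Fix integers $1\leq d<m$, and let $M(\R^m)$ be the space of $m\times m$ matrices, with the Frobenius norm. We identify the Grassmannian $\G=\G_d(\R^m)$ with the compact set of orthogonal projection matrices of rank $d$. Let $w_i\in H^i(\G)$ be the Stiefel-Whitney classes of its tautological bundle. A continuous map $p\colon Y\to\G$ defines a vector bundle $(Y,p)$, whose classes are $p^*(w_i)$. The same holds with $\G_d(\R^\infty)$ in place of $\G$. We refer to \citet{MS} for these notions.

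\subsection{Thickenings and projections}
Let $X$ be a nonempty subset of a Euclidean space $E$. Its \emph{$t$-thickening} is
\[X^t=\{y\in E,\ \dist(y,X)\leq t\}.\]
When $X$ is closed, this is the union of the closed balls $\ball{x}{t}$, $x\in X$. The triangle inequality gives
\begin{equation}
\label{eq:hausdorff}
|\dist(y,X)-\dist(y,Y)|\leq\dH(X,Y)\qquad\text{for all }y\in E.
\end{equation}
The \emph{medial axis} $\med(K)$ of a nonempty compact set $K\subset E$ consists of the points that have several nearest points in $K$. Any other point $y$ has exactly one, denoted $\pi_K(y)$. The \emph{reach} of $K$ is the infimum of $\dist(\cdot,K)$ on $\med(K)$. Thus $\pi_K(y)$ is defined whenever $\dist(y,K)<\reach(K)$.

\begin{lemma}
\label{lem:proj}
The map $\pi_K$ is continuous on $E\setminus\med(K)$, and constant on each segment $[\pi_K(y),y]$.
\end{lemma}

\begin{proof}
If $y_k\to y$, every limit point of $\pi_K(y_k)$ is a nearest point of $y$, hence equals $\pi_K(y)$. As $K$ is compact, continuity follows. Next, let $q=\pi_K(y)$ and $a\in[q,y]$. Any $q'\in K\setminus\{q\}$ satisfies
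$\nm{a-q'}\geq\nm{y-q'}-\nm{y-a}>\nm{y-q}-\nm{y-a}=\nm{a-q}$.
\end{proof}

\section{Persistent Stiefel-Whitney classes}
\label{sec:classes}

\subsection{Definition}
The definitions of this subsection are those of \citet{T}.

\begin{definition}
A \emph{vector bundle filtration} is a non-decreasing family $(X^t)_{t\in T}$ of subsets of a Euclidean space, with continuous maps $p^t\colon X^t\to\G_d(\R^\infty)$ that agree on their common domains. Its $i^\text{th}$ \emph{persistent Stiefel-Whitney class} is the family $\big((p^t)^*(w_i)\big)_{t\in T}$.
\end{definition}

Fix $\gamma>0$, and give $E=\R^n\times M(\R^m)$ the Euclidean norm defined by $\nm{(x,A)}^2=\nm{x}^2+\gamma^2\fn{A}^2$. By Lemma \ref{lem:proj}, the map
\[
\rho\colon\ \Omega=\R^n\times\big(M(\R^m)\setminus\med(\G)\big)\longrightarrow\G,\qquad (x,A)\longmapsto\pi_\G(A)
\]
is continuous. For $X\subset E$, put $\tmax(X)=\inf_{x\in X}\dist(x,E\setminus\Omega)$, so that $X^t\subset\Omega$ when $t<\tmax(X)$.

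\begin{definition}
The \emph{\v{C}ech bundle filtration} of $X$ consists of the thickenings $X^t$, for $0\leq t<\tmax(X)$, and of the restrictions of $\rho$ to them. Its persistent classes are denoted $w_i^t(X)$.
\end{definition}

In other words, $w_i^t(X)$ is the restriction to $X^t$ of the class $\rho^*(w_i)\in H^i(\Omega)$, which depends neither on $X$ nor on $t$.

The next lemma makes $\tmax(X)$ explicit. In the main theorem, it serves only that purpose. It is Lemma 3.1 of \citet{T}, and its first half is the maximum principle of \citet{Fan}; we include a proof. For a matrix $A$ with transpose $A'$, let $\lambda_1\geq\dots\geq\lambda_m$ be the eigenvalues of $A^s=\frac12(A+A')$, and $e_1,\dots,e_m$ corresponding orthonormal eigenvectors. Let $P$ be the projection on the span of $e_1,\dots,e_d$, and set $\delta(A)=\lambda_d-\lambda_{d+1}$.

\begin{lemma}
\label{lem:grass}
We have $\dist(A,\med(\G))=\delta(A)/\sqrt2$. If $\delta(A)>0$, then $\pi_\G(A)=P$.
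\end{lemma}

\begin{proof}
For $Q\in\G$, the numbers $q_i=\ip{Qe_i}{e_i}=\nm{Qe_i}^2$ lie in $[0,1]$ and sum to $d$. Since $\fn{Q}=\fn{P}$,
\[
\tfrac12\big(\fn{A-Q}^2-\fn{A-P}^2\big)=\sum_{i\leq d}\lambda_i(1-q_i)-\sum_{i>d}\lambda_iq_i\ \geq\ \delta(A)\sum_{i>d}q_i.
\]
The last sum vanishes only for $Q=P$. Hence $P$ is a nearest point of $A$, and the only one if $\delta(A)>0$. If $\delta(A)=0$, exchanging $e_d$ and $e_{d+1}$ gives another. So $\med(\G)=\{\delta=0\}$.

Replacing $\lambda_d$ and $\lambda_{d+1}$ by their mean moves $A$ by $\delta(A)/\sqrt2$, to a point of $\med(\G)$. For the lower bound, observe that if $B$ is a matrix, and if $v\in\operatorname{im}P$ and $e\in\ker P$ are unit vectors with $\ip{Bv}{v}\leq\ip{Be}{e}$, then
\begin{equation}
\label{eq:gap}
\delta(A)\leq\ip{Av}{v}-\ip{Ae}{e}\leq\ip{A-B}{vv'-ee'}_{\mathrm F}\leq\sqrt2\,\fn{A-B}.
\end{equation}
Such vectors exist when $\delta(B)=0$. Indeed, let $\mu$ be the $d^\text{th}$ eigenvalue of $B^s$. On unit vectors, the quadratic form of $B$ is at most $\mu$ in a subspace of dimension $m-d+1$, and at least $\mu$ in a subspace of dimension $d+1$. The first meets $\operatorname{im}P$ nontrivially, and the second meets $\ker P$ nontrivially.
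\end{proof}

\subsection{Stability}
Two vector bundle filtrations $(X^t,p^t)$ and $(Y^t,q^t)$ are \emph{$\epsilon$-interleaved} if, whenever the indices make sense, we have $X^t\subset Y^{t+\epsilon}$ and $Y^t\subset X^{t+\epsilon}$, with $q^{t+\epsilon}$ extending $p^t$ and $p^{t+\epsilon}$ extending $q^t$. As in the original paper, stability is a formal matter.

\begin{theorem}
\label{thm:stability}
These inclusions induce an $\epsilon$-interleaving of the persistent cohomology modules which preserves the persistent Stiefel-Whitney classes. This applies to the \v{C}ech bundle filtrations of any $X,Y\subset E$ with $\dH(X,Y)\leq\epsilon$.
\end{theorem}

\begin{proof}
Diagrams of inclusions commute, so they induce an interleaving. The restriction of $(q^{t+\epsilon})^*(w_i)$ to $X^t$ is $(p^t)^*(w_i)$, and symmetrically. For \v{C}ech bundle filtrations, the inclusions come from Equation \eqref{eq:hausdorff}, and all the maps are restrictions of $\rho$.
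\end{proof}

\subsection{Consistency}
\label{subsec:consistency}
Let $K$ be a nonempty compact subset of a Euclidean space, with reach $\tau>0$. We write $\pi=\pi_K$ and $h=\dist(\cdot,K)$. We first prolong a normal segment by at most its own length.

\begin{lemma}
\label{lem:far}
Let $a$ be a point and $r$ a number such that $0<r\leq h(a)$ and $h(a)+r<\tau$. Let $z$ maximize $h$ on $\ball{a}{r}$. Then $\nm{z-a}=r$, $a\in[\pi(a),z]$ and $h(z)=h(a)+r$.
\end{lemma}

\begin{proof}
On this ball we have $h<\tau$, so $\pi$ is defined and continuous there. Take $b$ in the ball, and put $z_s=z+s(b-z)$ for $s\in(0,1]$. By maximality of $z$,
\[
\nm{z_s-\pi(z_s)}=h(z_s)\leq h(z)\leq\nm{z-\pi(z_s)}.
\]
Squaring gives $\ip{b-z}{z-\pi(z_s)}\leq0$, and letting $s\to0$ gives $\ip{b-z}{z-\pi(z)}\leq0$. Thus $z$ maximizes on the ball the linear form $\ip{\cdot}{z-\pi(z)}$, whose norm is $h(z)\geq h(a)\geq r>0$. Consequently,
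\[
z-a=\frac{r}{h(z)}\,\big(z-\pi(z)\big).
\]
As $r\leq h(z)$, the point $a$ lies on $[\pi(z),z]$, at distance $r$ from $z$. Lemma \ref{lem:proj} gives $\pi(a)=\pi(z)$, and the result follows.
\end{proof}

\begin{proposition}
\label{prop:retract}
Let $X$ be any subset with $\dH(X,K)\leq\epsilon$, and let $4\epsilon\leq t<\tau-2\epsilon$. Then $X^t$ deformation retracts onto $K$.
\end{proposition}

\begin{proof}
By Equation \eqref{eq:hausdorff}, we have $K\subset K^{t-\epsilon}\subset X^t\subset K^{t+\epsilon}$, so $\pi$ is defined and continuous on $X^t$. We show that $(s,y)\mapsto(1-s)y+s\pi(y)$ takes its values in $X^t$. Let $y\in X^t$ and $a\in[\pi(y),y]$. If $h(a)\leq t-\epsilon$, then $a\in X^t$.

Otherwise $t-\epsilon<h(a)\leq h(y)\leq t+\epsilon$. In particular $\epsilon>0$, and $r=t+2\epsilon-h(a)$ satisfies
\[0<r<3\epsilon\leq t-\epsilon<h(a).\]
Lemma \ref{lem:far} provides a point $z$ with $\nm{z-a}=r$ and $h(z)=t+2\epsilon$, on the ray from $\pi(a)=\pi(y)$ through $a$. Since $h(a)\leq h(y)\leq h(z)$, we have $y\in[a,z]$. Now consider
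\[
f(b)=\dist(b,X)^2-\nm{b-a}^2=\inf_{x\in X}\big(\nm{b-x}^2-\nm{b-a}^2\big).
\]
This is an infimum of affine functions of $b$, hence it is concave, and $f(y)\geq\min\{f(a),f(z)\}$. But $f(y)\leq t^2$, whereas $\dist(z,X)\geq t+\epsilon$ yields
\[
f(z)>(t+\epsilon)^2-(3\epsilon)^2=t^2+2\epsilon(t-4\epsilon)\geq t^2.
\]
Therefore $\dist(a,X)^2=f(a)\leq t^2$, that is, $a\in X^t$.
\end{proof}

We now return to $E=\R^n\times M(\R^m)$, and prove the main theorem.

\begin{theorem}
\label{thm:consistency}
Let $\MM_0$ be a compact space, and let $u\colon\MM_0\to\R^n$ and $p\colon\MM_0\to\G$ be continuous maps such that $\check u=(u,p)\colon\MM_0\to E$ is an embedding. Denote by $\Mc$ its image and by $\tau$ the reach of $\Mc$. Let $X\subset E$ be any subset, and $\epsilon=\dH(X,\Mc)$. For every $t\in[4\epsilon,\tau-2\epsilon)$:
\begin{enumerate}
\item the map $\check u\colon\MM_0\to X^t$ is a homotopy equivalence, hence induces an isomorphism $H^*(\MM_0)\leftarrow H^*(X^t)$;
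\item whenever $w_i^t(X)$ is defined, that is, when $t<\tmax(X)$, this isomorphism sends it to the $i^\text{th}$ Stiefel-Whitney class of $(\MM_0,p)$.
\end{enumerate}
Moreover, $\tmax(\Mc)=\gamma/\sqrt2$ and $\tmax(X)\geq\gamma/\sqrt2-\epsilon$.
\end{theorem}

\begin{proof}
The first item is Proposition \ref{prop:retract} with $K=\Mc$. For the second, $\pi_\G$ fixes $\G$, so $\rho\circ\check u=p$ and
\[\check u^*\big(w_i^t(X)\big)=(\rho\circ\check u)^*(w_i)=p^*(w_i).\]
Last, $\delta=1$ on $\G$. By Lemma \ref{lem:grass}, every point of $\Mc$ is at distance $\gamma/\sqrt2$ from $E\setminus\Omega$, and the triangle inequality gives the bound for $X$.
\end{proof}

Taking $X=\Mc$ gives Theorem 3.6 of \citet{T}, on the interval $0\leq t<\min(\tau,\gamma/\sqrt2)$. Restricting to $\epsilon\leq\tau/17$ and $t<\tau-3\epsilon$ gives his Corollary 3.7, in which the condition $t<\tmax(X)$ is implicit. His smoothness assumptions play no role here.

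\section{Computation when $d=1$}
\label{sec:computation}
To compute $w_1^t(X)$, \citet{T} triangulates the projective space, subdivides a complex built on $X$, and constructs a simplicial approximation. Equation \eqref{eq:gap} allows one to skip these three steps. Reading orientability from signs of local alignments is an idea of \citet{SW}, and \citet{SP} use it to compute $w_1$ for approximate cocycles. We check that, for \v{C}ech bundle filtrations, it is exact on the whole index set.

Let $d=1$, $X=\{x_1,\dots,x_N\}\subset E$ and $t<\tmax(X)$. Let $A_j$ be the matrix coordinate of $x_j$, and $v_j$ a unit eigenvector for the largest eigenvalue of $A_j^s$. Call $\{j,k\}$ an \emph{edge} if $\nm{x_j-x_k}\leq2t$.

\begin{proposition}
\label{prop:signs}
We have $\ip{v_j}{v_k}\neq0$ on every edge. The line bundle $(X^t,\rho)$ is trivial on each ball $\ball{x_j}{t}$, with constant transition functions $\operatorname{sign}\ip{v_j}{v_k}$. In particular, $w_1^t(X)=0$ if and only if there are signs $\sigma_j=\pm1$ such that $\sigma_j\sigma_k\ip{v_j}{v_k}>0$ on every edge.
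\end{proposition}

\begin{proof}
Let $y\in\ball{x_j}{t}$ have matrix coordinate $B$. By Lemma \ref{lem:grass}, $\sqrt2\fn{A_j-B}<\delta(A_j)$, and $\rho(y)$ projects on an eigenline of $B^s$. This line cannot make an angle $\pi/4$ with $v_j$. Otherwise it would be spanned by $v_j+e$, for some unit vector $e\perp v_j$. We would then have
\[0=\ip{B^s(v_j+e)}{v_j-e}=\ip{Bv_j}{v_j}-\ip{Be}{e},\]
and Equation \eqref{eq:gap} would give a contradiction. The angle is continuous on the ball and vanishes at its center, so it stays below $\pi/4$.

Hence $s_j(y)=\rho(y)v_j/\nm{\rho(y)v_j}$ is a continuous unit section over the ball, at angle less than $\pi/4$ from $v_j$. At a point common to two balls, write $s_j=\sigma s_k$ with $\sigma=\pm1$. Both $v_j$ and $\sigma v_k$ are at angle less than $\pi/4$ from this vector, so $\sigma\ip{v_j}{v_k}>0$.

Finally, $w_1^t(X)=0$ if and only if the bundle has a continuous unit section. On the $j^\text{th}$ ball, such a section equals $\sigma_js_j$ for a constant sign $\sigma_j$. These pieces glue exactly under the stated condition.
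\end{proof}

Give each edge the sign of $\ip{v_j}{v_k}$, and insert the edges by increasing length. Let $2t^\dagger$ be the length at which a cycle with an odd number of negative edges first appears. The \emph{lifebar} $\{t,\ w_1^t(X)\neq0\}$ is then $[t^\dagger,\tmax(X))$. It is empty if no such cycle appears at a length below $2\tmax(X)$.

\section{Conclusion}
We derived the consistency of persistent Stiefel-Whitney classes from a maximum over a ball and a concavity inequality. The argument gives $\rho\circ\check u=p$ with $\check u$ a homotopy equivalence, so it recovers the bundle itself, along with all its characteristic classes. Besides, Proposition \ref{prop:retract} uses only two properties of $\varphi=\dist(\cdot,X)$: it is $\epsilon$-close to $h$, and $\varphi^2-\nm{\cdot}^2$ is concave. It therefore holds for the sublevel sets of any nonnegative function with these properties, such as a distance to a measure \citep{CCM} that is $\epsilon$-close to $h$.

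\end{document}
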